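\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WF}{WF}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
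\newcommand{\adet}{\lvert\det\rvert}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Multiplicity one for generalized doubling]{A short proof of multiplicity one for the generalized doubling method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local uniqueness theorem of Gourevitch and Kaplan for the generalized doubling method. It treats symplectic, special orthogonal, general spin and general linear groups together, over any local field of characteristic $0$. Only finitely many orbits are examined and no coset representatives are computed. We also show that one of the supplementary assertions of that theorem, on supercuspidal representations of general linear groups, is false in a boundary case, and we correct it.
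\end{abstract}
\maketitle

The generalized doubling method \cite{CFGK,CFK}, which extends the construction of \cite{PSR}, attaches local factors to a pair of representations of a classical group and of $\GL_k$. The functional equation defining these factors rests on a uniqueness theorem of Gourevitch and Kaplan \cite{GK}. The purpose of this paper is to give a short proof of that theorem.

Let $F$ be a local field of characteristic $0$, and let $G$ be $\Sp_c$, $\SO_c$, $\GSpin_c$ or $\GL_c$. The method uses the group $H$ of the same type in dimension $2kc$, a subgroup $D=U\rtimes(G,G)$ of $H$, and a character $\psi_U$ of its unipotent radical $U$. Let $V(s,\rho)$ be the representation of $H$ induced from a Siegel parabolic subgroup $P$ and a representation $\rho$ of type $(k,c)$, twisted by $\adet^{s-1/2}$. Definitions are recalled in \S~\ref{sec:prelim}.

\begin{theo}[see Theorem~\ref{thm:main}]\label{thm:A}
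Let $\pi_1$, $\pi_2$ and $\rho$ be admissible and of finite length. For all $s$ outside a discrete subset of $\C$,
\[
\dim\Hom_D(V(s,\rho),\psi_U^{-1}\otimes\pi_1\otimes\pi_2)\leq\dim\Hom_G(\chi_0\pi_1^{\vee},\pi_2^{\iota}).
\]
\end{theo}

Here $\iota$ is an involution of $G$, and $\chi_0$ is a character determined by $\rho$, trivial unless $G=\GL_c$. Theorem~2.1 of \cite{GK} also lists supercuspidal cases in which no $s$ has to be excluded. We prove all of them except one, which is false: for $G=\GL_c$, the hypothesis $ck>1$ must be replaced by $c\neq k$. For every $c=k>1$ we give a counterexample, and a condition on $s$ under which the bound does hold (Proposition~\ref{prop:ck}). Theorem~\ref{thm:A} is not affected.

In general $D$ has infinitely many orbits on $H/P$. In \cite{GK} they are treated through explicit representatives. Over archimedean fields, that proof passes from single orbits to families by means of a vanishing theorem for vector-valued distributions, proved there in an appendix by Aizenbud and Gourevitch.

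We use instead the finitely many orbits of the parabolic subgroup $M_Q\ltimes U$. A $U$-equivariant functional along such an orbit is a family of \emph{scalar} distributions $S_v$ on $M_Q$, indexed by the vectors $v$ of $\rho$. Applying a unipotent element to $v$ multiplies $S_v$ by a smooth function. The characters that occur are given by nilpotent matrices $\varphi$, and over archimedean fields the $(k,c)$ property says that the entries of $\varphi^k$, viewed in the enveloping algebra, act nilpotently (Lemma~\ref{lem:nil}). So on every non-open orbit $S_v$ is killed, locally, by a function without zeros. The open orbit contains only finitely many $D$-orbits. The same lemma, applied to a finer grading, reduces all but one of these to a comparison of exponents.

The closest earlier work, besides \cite{GK}, is non-archimedean. Cai \cite{Cai} described the construction in terms of flags. The linear algebra in Proposition~\ref{prop:cell} and the refinement of the flag in Lemma~\ref{lem:jac} are graded versions of his arguments in \cite[\S\S~2.3--2.4]{Cai}. Building on this, Girsch \cite[Remark~10.5]{Gir} recovered the $p$-adic theorem for generic $s$. Hou \cite{Hou} obtained a more precise $p$-adic result for Speh representations and the groups $\Sp_c$ and $\SO_c$, using double coset representatives and root exchange. We know of no archimedean proof other than that of \cite{GK}.

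The ingredients of our proof also have precedents. The leading term argument in Lemma~\ref{lem:nil} is in the spirit of Matumoto \cite{Mat}; see also \cite[\S~5]{AGS}. The use of transversal derivatives goes back to \cite{Bru,Sha,KV}. The comparison of exponents is the method of \cite{JPSS}, used in the same way in \cite{GK}. What we add is the combination of Lemma~\ref{lem:nil} with the relation \eqref{eq:mult}. It removes the need for a vanishing theorem for families of orbits, and for the local nilpotence results used in \cite{GK}.

From \cite{GK} we take only the definitions. Apart from standard facts, we rely on general results about Whittaker models and wave-front sets for $\GL_n$, stated in \S~\ref{sec:kc}. The theorem is proved in \S~\ref{sec:unique}, and \S~\ref{sec:ck} treats the case $c=k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations}\label{sec:reps}
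Algebraic groups are identified with their $F$-points, and representations are smooth. If $F$ is archimedean, admissible representations are Fr\'echet of moderate growth, tensor products are completed, maps and forms are continuous, and Lie algebras are regarded as real. If $F$ is non-archimedean, $\varpi$ is a uniformizer, $q=|\varpi|^{-1}$, and a discrete set of $s$ means finitely many values of $q^{-s}$. Jacquet modules $J_{N,\psi}$ and compact induction $\ind$ are not normalized. Fix a nontrivial character $\psi$ of $F$. In the archimedean case we may take $\psi(t)=e^{i\Real t}$.

Let $\pi$ be an admissible finite length representation of a reductive group. Let $z$ be a cocharacter, and $R=M_R\ltimes U_R$ the parabolic subgroup it defines. We recall two standard facts.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E1} If $F$ is non-archimedean, $J_{U_R}(\pi)$ has finite length, so $z(\varpi)$ satisfies a polynomial equation on it.
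\item\label{E2} If $F$ is archimedean, there is a finite set $\mathcal{E}\subset\C$ such that for each $a\geq1$, the generator $\zeta$ of $t\mapsto z(e^t)$ satisfies a polynomial equation on $\pi/\fu_R^a\pi$ with roots in $\mathcal{E}+\Z$.
\end{enumerate}
For $a=1$, \ref{E2} holds because the center of the enveloping algebra of $M_R$ is finite over the image of the Harish-Chandra homomorphism \cite{CO}. The general case follows, since $\fu_R^a\pi/\fu_R^{a+1}\pi$ is a quotient of $\fu_R^{\otimes a}\otimes\pi/\fu_R\pi$ and $\zeta$ has integer eigenvalues on $\fu_R$.

\subsection{Representations of type $(k,c)$}\label{sec:kc}
Let $L$ be a space of dimension $kc$, and put $\fl=\End(L)$. A grading $L=\bigoplus_iL_i$ defines a grading $\fl=\bigoplus_j\fl_j$. Put
\[
\fn=\fl_{\geq1},\qquad\fn'=\fl_{\geq2},\qquad N=\exp\fn,\qquad N'=\exp\fn'.
\]
Each $\varphi\in\fl_{-1}$ defines a character $\psi_\varphi(\exp x)=\psi(\tr\varphi x)$ of $N$, trivial on $N'$. Call $\varphi$ \emph{rectangular} if $L$ has $k$ consecutive nonzero pieces and $\varphi$ maps each but the lowest isomorphically onto the next one down. The stabilizer of such a $\varphi$ in $\prod_i\GL(L_i)$ is a diagonal copy $\GL_c^{\triangle}$ of $\GL_c$.

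A representation $\rho$ of $\GL(L)$ is of \emph{type $(k,c)$} if the following two conditions hold \cite[\S~1.4]{GK}.
\begin{itemize}[leftmargin=*]
\item For rectangular $\varphi$, $\dim\Hom_N(\rho,\psi_\varphi)=1$.
\item For each nilpotent orbit that is not in the closure of the orbit $(k^c)$, $\rho$ has no functional equivariant under a generic character of the unipotent group attached to this orbit.
\end{itemize}
The orbits in the second condition are those of the nilpotent $\varphi$ with $\varphi^k\neq0$. Generalized Whittaker functionals in the sense of \cite{GGS} are in particular functionals of this kind. So their space $\cW_\varphi(\rho)$ is zero when $\varphi^k\neq0$.

We use the following results. In the last two, $\rho$ is admissible of finite length and $\WF(\rho)\subset\fl$ is its (closed) wave-front set.
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item\label{W1} For any grading, $\varphi\in\fl_{-1}$ and $\rho$: if $\Hom_N(\rho,\psi_\varphi)\neq0$ then $\cW_\varphi(\rho)\neq0$ \cite[Theorem~A]{GGS}.
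\item\label{W2} $\cW_\varphi(\rho)\neq0$ if and only if $\varphi\in\WF(\rho)$ \cite[Theorem~E]{GGS}.
\item\label{W3} For archimedean $F$, the associated variety of the annihilator of $\rho$ in $\mathcal{U}(\fl_\C)$ is the Zariski closure of $\WF(\rho)$ (\cite{BV,Ros}; see \cite[\S~4]{GS}).
\end{enumerate}

For archimedean $F$, identify $\fl$ with its dual by the form $\Real\tr(xy)$. The symmetric algebra $S(\fl_1)$ is then the algebra of polynomials on $\fl_{-1}$. It acts on $\rho/\fn'\rho$, because $\fn/\fn'$ is abelian. For $y\in\fl_k$ define $p_y\in S(\fl_1)$ by
\[
p_y(\varphi)=\Real\tr(y\varphi^k).
\]

\begin{lemma}\label{lem:nil}
Let $\rho$ be of type $(k,c)$, and let the grading of $L$ be arbitrary.
\begin{enumerate}[leftmargin=*]
\item If $F$ is non-archimedean, $J_{N,\psi_\varphi}(\rho)=0$ for every $\varphi\in\fl_{-1}$ with $\varphi^k\neq0$.
\item If $F$ is archimedean and $\rho$ is admissible of finite length, each $p_y$ acts nilpotently on $\rho/\fn'\rho$.
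\end{enumerate}
\end{lemma}
\begin{proof}
The first part is \ref{W1}. For the second, let $\tilde p_y(x)=\Real\tr(yx^k)$ for $x\in\fl$. As an element of $S(\fl)$, it has degree $k$ and also weight $k$ for the grading. By \ref{W2} it vanishes on $\WF(\rho)$. By \ref{W3} and the Nullstellensatz, some power $\tilde p_y^{\,r}$ is the symbol of an element $a\in\mathcal{U}(\fl_\C)$ of degree $kr$ that annihilates $\rho$. The annihilator is a two-sided ideal, hence is graded by weight. So we can take $a$ of weight $kr$.

Write $a$ in a Poincar\'e--Birkhoff--Witt basis with homogeneous factors, those from $\fn'$ coming first. A monomial with no factor from $\fn'$ has at most $kr$ factors, each of weight at most $1$. Its weight is $kr$, so it has exactly $kr$ factors, all from $\fl_1$. The sum of these terms is therefore read off from the symbol, and equals $p_y^r$. All other terms map $\rho$ into $\fn'\rho$. Hence $p_y^r$ acts on $\rho/\fn'\rho$ as $a$ does, that is, by zero.
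\end{proof}

For an irreducible supercuspidal representation $\tau$ of $\GL_k$, the Speh representation $\rho_c(\tau)$ is the unique irreducible subrepresentation of $\adet^{(1-c)/2}\tau\times\dots\times\adet^{(c-1)/2}\tau$. It is of type $(k,c)$ \cite[Theorem~4]{CFGK2}. By \cite[3.4]{Zel}, its normalized Jacquet module along the parabolic subgroup of type $(a,kc-a)$ is zero unless $a=kj$ for an integer $j$, and is then
\begin{equation}\label{eq:speh}
\adet^{(j-c)/2}\rho_j(\tau)\otimes\adet^{j/2}\rho_{c-j}(\tau).
\end{equation}

\subsection{Doubling setup}\label{sec:setup}
We restate the data of \cite[\S~1.5]{GK} without coordinates. The group $H$ acts on a graded space
\[
E=\bigoplus_{|i|<k}E_i,\qquad E_0=W_1\oplus W_2,\qquad\dim W_1=\dim W_2=\dim E_i=c\quad(i\neq0).
\]
We speak of the \emph{classical case} when $G\neq\GL_c$. Then $E$ carries a nondegenerate symplectic or symmetric form, for which $E_i\perp E_j$ unless $i+j=0$. The spaces $W_1$ and $W_2$ are orthogonal and anti-isometric. General spin groups act through their special orthogonal quotients, with kernel $\GL_1$.

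Let $\fh=\bigoplus_j\fh_j\subset\End(E)$ be the Lie algebra of the image of $H$. Let $Q=M_Q\ltimes U$ be the parabolic subgroup defined by the grading, so that $\fu=\fh_{>0}$. Then
\[
\psi_U(\exp x)=\psi(\tr fx),
\]
where $f\in\fh_{-1}$ kills $W_2$ and gives isomorphisms
\begin{equation}\label{eq:chain}
E_{k-1}\to\dots\to E_1\to W_1\to E_{-1}\to\dots\to E_{1-k}.
\end{equation}
In particular $f^k$ is injective on $E_{>0}$. The element $(g_1,g_2)$ of $(G,G)<M_Q$ acts on $W_j$ by $g_j$ and commutes with $f$. Put $D=U\rtimes(G,G)$. For $\GSpin_c$, the group $(G,G)$ is the quotient of $G\times G$ by the diagonal copy of $\GL_1$.

Let $\cX=H/P$. It consists of the subspaces $L\subset E$ of dimension $kc$ which, in the classical case, are isotropic and, for a symmetric form, lie in a fixed one of the two families. Write $P_L$ for the stabilizer of $L$ in $H$, and $A_L=A\cap P_L$ for $A<H$. The Levi factor of $P_L$ is $\GL(L)$ for $\Sp$ and $\SO$, $\GL(L)\times\GL_1$ for $\GSpin$, and $\GL(L)\times\GL(E/L)$ for $\GL$. Accordingly $V=V(s,\rho)$ is obtained by normalized induction from
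\[
\adet^{s-1/2}\rho,\qquad\adet^{s-1/2}\rho\otimes\eta,\qquad\text{or}\qquad\adet^{s-1/2}\rho_1\otimes\adet^{1/2-s}\rho_2.
\]
Here $\rho$, $\rho_1$ and $\rho_2$ are of type $(k,c)$, and $\eta$ is a quasi-character. In the last case we write $\rho=\rho_1\otimes\rho_2$, and $\GL_c^\triangle$ acts on the tensor product of the two one-dimensional Jacquet modules by a character $\chi_0\circ\det$. In the classical case put $\chi_0=1$.

We regard $V$ as the space of smooth sections of a bundle over $\cX$. Its fiber $\sigma_L$ is a representation of $P_L$, namely the inducing data twisted by $\delta_{P_L}^{1/2}$. For an open set $\cO\subset\cX$, let $V(\cO)$ be the space of sections with compact support in $\cO$.

\subsection{The orbits}\label{sec:orbits}
By the Bruhat decomposition, $Q$ has finitely many orbits on $\cX$, and each contains a graded subspace. Since $M_Q$ permutes the graded subspaces, every $U$-orbit contains one as well. For graded $L$ we choose the Levi subgroup of $P_L$ compatibly with the grading. Then $U\cap\GL(L)$ is the group $N$ of \S~\ref{sec:kc}. If $f'\in\fh_{-1}$ preserves $L$, then
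\begin{equation}\label{eq:restrict}
\psi(\tr f'x)=\psi_{\kappa f'|_L}(\exp x)\qquad(x\in\fn),
\end{equation}
where $\kappa=2$ in the classical case and $\kappa=1$ otherwise.

Consider the open $Q$-stable set
\[
\Omega=\{L\in\cX:\ L\cap E_{>0}=0,\ \ L+E_{\geq0}=E\}.
\]
For $L\in\Omega$, let $\bar L$ be the image of $L\cap E_{\geq0}$ in $E_0$. It depends only on the $U$-orbit of $L$, and this orbit contains exactly one graded subspace, namely $\bar L\oplus E_{<0}$.

The subspace $\bar L$ is determined by its intersections $X_j$ with $W_j$, its projections $X_j'$ to $W_j$, and an isomorphism $X_1'/X_1\to X_2'/X_2$. In the classical case $X_j'=X_j^\perp$ and the isomorphism is an anti-isometry. By Witt's theorem, $D$ therefore has finitely many orbits on $\Omega$, and
\[
\Omega_0=\{L\in\Omega:\ \bar L\cap W_1=\bar L\cap W_2=0\}
\]
is a single open orbit. The involution $\iota$ of $G$ is chosen so that $G^\iota=\{(g,{}^\iota g):g\in G\}$ fixes a graded point $L$ of $\Omega_0$, and $\pi^\iota(g)=\pi({}^\iota g)$. For $\GL_c$, $\iota$ is trivial. For $\GSpin_c$, the embedding of \cite{GK} is normalized so that $G^\iota$ has trivial component in the factor $\GL_1$ of the Levi subgroup of $P_L$.

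\begin{remark}\label{rem:dual}
In the classical case the two conditions defining $\Omega$ are equivalent, and so are the two defining $\Omega_0$. For $G=\GL_c$, the two conditions in each pair are interchanged by passing from $(E,L,f)$ to $(E^*,L^\perp,-{}^tf)$. This gives data of the same kind with the same $s$. All representations are composed with $g\mapsto{}^tg^{-1}$, and $\rho_1$ and $\rho_2$ trade places. So in all cases we may assume that $L\cap E_{>0}\neq0$ when $L\notin\Omega$, and that $\bar L\cap W_2\neq0$ when $L\in\Omega\setminus\Omega_0$.
\end{remark}

\subsection{Distributions along an orbit}\label{sec:bruhat}
We need only the classical part of Bruhat's theory, which concerns finitely many orbits. Let $A<H$ be an algebraic subgroup and $L\in\cX$. For archimedean $F$ and $\nu\geq0$, let $\Lambda_\nu$ be the complexified $\nu$-th symmetric power of the conormal space to $AL$ at $L$. It is a finite-dimensional algebraic representation of the real group $A_L$. For non-archimedean $F$ we allow only $\nu=0$, with $\Lambda_0=\C$.

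\begin{lemma}\label{lem:bruhat}
Let $\Pi$ be a representation of a subgroup $B<A$, and let $T$ be a $B$-invariant bilinear form on $V\times\Pi$. Let $\cO'\subset\cO$ be open $A$-stable sets that differ by finitely many $A$-orbits. Suppose $T$ vanishes on $V(\cO')\times\Pi$ but not on $V(\cO)\times\Pi$. Then for some orbit $AL\subset\cO\setminus\cO'$ and some $\nu$, there is a nonzero $B$-invariant form on $\ind_{A_L}^A(\sigma_L\otimes\Lambda_\nu)\times\Pi$.
\end{lemma}
\begin{proof}
The orbits are locally closed, so they can be added to $\cO'$ one at a time, keeping it open. We may thus assume that $Z=\cO\setminus\cO'$ is one orbit $AL$. If $F$ is non-archimedean, $V(\cO)/V(\cO')=\ind_{A_L}^A\sigma_L$ and we are done.

Let $F$ be archimedean, and let $V^\nu\subset V(\cO)$ consist of the sections vanishing to order at least $\nu$ along $Z$. Since $\cX$ is compact, $T$ is bounded by a seminorm involving derivatives of order at most $r$, for some $r$. Let $\Phi\in V^{r+1}$. Choose cutoff functions $\chi_\epsilon$, equal to $1$ near $Z$ and supported within distance $\epsilon$ of $Z$, whose $j$-th derivatives are $O(\epsilon^{-j})$ on the support of $\Phi$. Then $T(\Phi,w)=T(\chi_\epsilon\Phi,w)$, which tends to $0$ with $\epsilon$. So there is a largest $\nu$ with $T(V^\nu,\Pi)\neq0$.

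The $\nu$-th transversal Taylor coefficient identifies $V^\nu/V^{\nu+1}$ with $\ind_{A_L}^A(\sigma_L\otimes\Lambda_\nu)$. In local coordinates it has a continuous right inverse, given by multiplication by monomials and a cutoff. Hence $T$ descends to the required form.
\end{proof}

We also recall Frobenius reciprocity (\cite[2.29]{BZ}, \cite{Bru}, \cite[Theorem~5.2.4.5]{War}). For representations $\xi$ of $D_L$ and $\Pi$ of $D$, the $D$-invariant forms on $\ind_{D_L}^D\xi\times\Pi$ correspond bijectively to the forms $\lambda$ on $\xi\times\Pi$ such that
\begin{equation}\label{eq:frob}
\lambda(gv,gw)=\theta_L(g)\lambda(v,w)\qquad(g\in D_L).
\end{equation}
Here $\theta_L(g)^{-1}$ is the absolute value of the determinant of $g$ on the tangent space to $DL$ at $L$.

\section{Uniqueness results}\label{sec:unique}

\subsection{The main result and an outline of the proof}
Let $\pi_1$ and $\pi_2$ be admissible finite length representations of $G$. For $G=\GSpin_c$, assume that the central $\GL_1$ acts on $\pi_1$ by $\eta^{-1}$ and on $\pi_2$ by $\eta$. Put
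\begin{align*}
d(s,\rho,\pi_1,\pi_2)&=\dim\Hom_{(G,G)}(J_{U,\psi_U^{-1}}(V),\pi_1\otimes\pi_2)\\
&=\dim\Hom_D(V,\psi_U^{-1}\otimes\pi_1\otimes\pi_2).
\end{align*}

\begin{theorem}\label{thm:main}
Let $\rho$ be admissible of finite length. The following hold outside a discrete set of $s$.
\begin{enumerate}[leftmargin=*]
\item $d(s,\rho,\pi_1,\pi_2)\leq\dim\Hom_G(\chi_0\pi_1^\vee,\pi_2^\iota)$.
\item For irreducible $\pi_1$ and $\pi_2$, $d(s,\rho,\pi_1,\pi_2)\leq1$, and it is $0$ unless $\pi_1\cong\chi_0(\pi_2^\iota)^\vee$.
\end{enumerate}
Now let $F$ be non-archimedean, $\pi_2$ supercuspidal, and $\rho$ not necessarily of finite length. Then both assertions hold for every $s$ in each of the following cases, where $\tau$, $\tau_1$ and $\tau_2$ denote irreducible supercuspidal representations of $\GL_k$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item\label{it:a} $G\neq\GL_c$, and one of the following holds: $c>2$; $G=\Sp_2$; $c=2$, $k>1$ and $\rho=\rho_2(\tau)$.
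\item\label{it:b} $G=\GL_c$, $c\neq k$, and $\rho_j=\rho_c(\tau_j)$ for $j=1,2$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~2.1]{GK}, except in \ref{it:b}. There we assume $c\neq k$ in place of $ck>1$, and we do not need $\pi_1$ to be supercuspidal.

Put $\Pi=\psi_U\otimes\pi_1^\vee\otimes\pi_2^\vee$. The space of morphisms in question embeds into the space of $D$-invariant forms $T$ on $V\times\Pi$. We show in \S~\ref{sec:cell} that $T$ is determined by its restriction to $V(\Omega)$. We show in \S~\ref{sec:boundary} that, for the stated values of $s$, it is determined by its restriction to $V(\Omega_0)$. The forms on $V(\Omega_0)\times\Pi$ are counted in \S~\ref{sec:open}.

\subsection{Restriction to $\Omega$}\label{sec:cell}

\begin{proposition}\label{prop:cell}
For every $s$, a functional in $\Hom_U(V,\psi_U^{-1})$ that vanishes on $V(\Omega)$ is zero.
\end{proposition}
\begin{proof}
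Suppose not. Apply Lemma~\ref{lem:bruhat} to $A=Q$, $B=U$, $\cO'=\Omega$ and $\cO=\cX$. We get a graded $L\notin\Omega$ and a nonzero $(U,\psi_U^{-1})$-equivariant functional $T'$ on $\ind_{Q_L}^Q(\sigma_L\otimes\Lambda_\nu)$. By Remark~\ref{rem:dual} we may assume $L\cap E_{>0}\neq0$.

We let $Q$ act on the induced space by left translation. For $\alpha\in C_c^\infty(Q)$ and $v\in\sigma_L\otimes\Lambda_\nu$ put
\[
[\alpha,v](x)=\int_{Q_L}\alpha(xp)\,pv\,dp\qquad(x\in Q),
\]
with a left Haar measure. These sections span the induced space, densely if $F$ is archimedean. The distribution $\alpha\mapsto T'([\alpha,v])$ is equivariant under left translation by $U$. By the uniqueness of Haar measure on $U$, there is a unique distribution $S_v$ on $M_Q$ with
\[
T'([\alpha,v])=\Big\langle S_v,\ m\mapsto\int_U\alpha(um)\psi_U(u)^{-1}du\Big\rangle.
\]
For $u\in U_L$ we have $[\alpha,uv]=[\alpha(\,\cdot\,u^{-1}),v]$. A change of variables in the last integral gives
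\begin{equation}\label{eq:mult}
S_{uv}=\psi_m(u)\,S_v,\qquad\psi_m(u)=\psi_U(mum^{-1})^{-1}.
\end{equation}
The right-hand side is the product of $S_v$ with a smooth function of $m\in M_Q$. Note that $\psi_m(\exp x)=\psi(\tr f_mx)$, where $f_m=-\Ad(m^{-1})f\in\fh_{-1}$.

Choose a full flag in $\Lambda_\nu$ stable under the unipotent group $U_L$, and pass to the first step on which $S$ is nonzero. We obtain a nonzero linear map $v\mapsto S_v$, defined on $\sigma_L$ and satisfying \eqref{eq:mult}. We reach a contradiction by showing that each $S_v$ vanishes near each $m_0\in M_Q$.

Suppose first that $f_{m_0}$ does not preserve $L$. The stabilizer of $L$ in $\fh$ is the orthogonal complement of its nilradical for the trace form. This nilradical is graded, so $f_{m_0}$ pairs nontrivially with its part of degree $1$. Thus $\psi_{m_0}(u)\neq1$ for some $u\in U$ in the unipotent radical of $P_L$. This $u$ acts trivially on $\sigma_L$, so $(\psi_m(u)-1)S_v=0$. Hence $S_v$ vanishes near $m_0$.

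Suppose now that $f_{m_0}$ preserves $L$. We use only $N=U\cap\GL(L)$, which acts on $\sigma_L$ through $\rho$. (For $G=\GL_c$, fix a vector of $\rho_2$ and read $\rho_1$ for $\rho$.) Write $\psi_m|_N=\psi_{\varphi_m}$ with $\varphi_m\in\fl_{-1}$. By \eqref{eq:restrict}, $\varphi_{m_0}=\kappa f_{m_0}|_L$. Since $f_{m_0}^k$ is injective on $E_{>0}$ and $L\cap E_{>0}\neq0$, we have $\varphi_{m_0}^k\neq0$.

If $F$ is non-archimedean, Lemma~\ref{lem:nil} lets us write $v$ as a finite sum $\sum_j(u_j-\psi_{m_0}(u_j))v_j$ with $u_j\in N$. Then
\[
S_v=\sum_j(\psi_m(u_j)-\psi_{m_0}(u_j))S_{v_j},
\]
and the coefficients vanish near $m_0$.

If $F$ is archimedean, differentiating \eqref{eq:mult} gives $S_{xv}=i\Real\tr(\varphi_mx)S_v$ for $x\in\fn$. In particular $S$ factors through $\rho/\fn'\rho$. Choose $y\in\fl_k$ with $p_y(\varphi_{m_0})\neq0$. By Lemma~\ref{lem:nil}, for large $r$,
\[
0=S_{p_y^rv}=(i^kp_y(\varphi_m))^rS_v.
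\]
So again $S_v$ vanishes near $m_0$.
\end{proof}

\subsection{The non-open orbits in $\Omega$}\label{sec:boundary}
Fix a graded point $L=\bar L\oplus E_{<0}$ of $\Omega\setminus\Omega_0$. By Remark~\ref{rem:dual} we may assume that
\[
X=\bar L\cap W_2\neq0.
\]
In this subsection $G$ acts through the second factor of $(G,G)$, and for $G=\GL_c$ we read $\rho_1$ for $\rho$.

Let $z$ be a cocharacter of $G$ such that $z(t)$ acts by $t$ on $X$, and trivially on $W_2/X$ (for $\GL_c$) or on $X^\perp/X$ (in the classical case). Let $R=M_R\ltimes U_R$ be the parabolic subgroup it defines. In the classical case, $\bar L\subset W_1\oplus X^\perp$ because $\bar L$ is isotropic. So in all cases, each $g\in z(F^*)U_R$ satisfies $(g-1)L\subset X$. For $\GL_c$ it even satisfies $(g-1)E\subset X$, and so acts trivially on $E/L$.

Thus $z(F^*)U_R<D_L$. The cocharacter $z|_L$ of $\GL(L)$ defines the parabolic subgroup stabilizing $X$. Its unipotent radical $N_X$ is abelian, with Lie algebra $\fn_X=\Hom(L/X,X)$, and $U_R$ acts on $L$ through $N_X$.

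Suppose that $\lambda$ is a nonzero form on $(\sigma_L\otimes\Lambda_\nu)\times\Pi$ satisfying \eqref{eq:frob}. If $F$ is archimedean, choose a full flag in $\Lambda_\nu$ stable under the split solvable group $z(\R^*)U_RU_L$, and pass to the first step on which $\lambda$ is nonzero. Then fix suitable vectors of $\pi_1^\vee$ and, for $\GL_c$, of $\rho_2$. Put $N_0=U\cap\GL(L)$. We obtain a nonzero form $b$ on $\rho\times\pi_2^\vee$ such that
\begin{align}
b(uv,w)&=\psi_U(u)^{-1}b(v,w)&&(u\in N_0),\label{eq:b1}\\
b(g|_Lv,gw)&=b(v,w)&&(g\in U_R),\label{eq:b2}\\
b(z(t)|_Lv,z(t)w)&=\mu(t)\,t^j\,|t|^{-s\dim X}\,b(v,w).\label{eq:b3}
\end{align}
The character $\mu$ collects the modulus characters and $\eta$, and does not depend on $s$ or $\nu$. If $F$ is non-archimedean, then $t\in F^*$ and $j=0$. If $F$ is archimedean, then $t>0$ and $j\in\Z$ comes from $\Lambda_\nu$.

\begin{lemma}\label{lem:jac}
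If $F$ is non-archimedean, $b$ factors through $J_{N_X}(\rho)\times J_{U_R}(\pi_2^\vee)$. If $F$ is archimedean, it factors through $\rho/\fn_X^a\rho\times\pi_2^\vee/\fu_R^a\pi_2^\vee$ for some $a$.
\end{lemma}
\begin{proof}
By \eqref{eq:b2}, the assertion for the first variable implies the one for the second. Refine the grading of $L$ by putting
\[
L_1=X,\qquad L_0=\text{a complement of $X$ in $\bar L$},\qquad L_i=E_i\quad(i<0),
\]
and use the notation of \S~\ref{sec:kc} for this grading. Let $\fk=\Hom(L_0,X)\subset\fl_1$ and $K=\exp\fk$. Then $N=K\ltimes N_0$, $N'<N_0$ and $N_X<KN'$.

The space $L$ is stable under $f$, and $fX=0$. So $\varphi_0=-\kappa f|_L$ lies in $\fl_{-1}$, and by \eqref{eq:restrict} the character in \eqref{eq:b1} is the restriction of $\psi_{\varphi_0}$. In particular $b$ is $N'$-invariant in $v$, and it remains to treat $K$. Since $L_0\cap W_2=0$, \eqref{eq:chain} shows that
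\begin{equation}\label{eq:inj}
\varphi_0^{k-1}:L_0\to L_{1-k}\quad\text{is injective.}
\end{equation}

Let $F$ be non-archimedean. The characters of $K$ are the $\psi_\gamma$ with $\gamma\in\Hom(X,L_0)$. If $\gamma\neq0$, then $(\varphi_0+\gamma)^k|_X=\varphi_0^{k-1}\gamma\neq0$ by \eqref{eq:inj}. So Lemma~\ref{lem:nil} gives
\[
J_{K,\psi_\gamma}(J_{N_0,\psi_{\varphi_0}}(\rho))=J_{N,\psi_{\varphi_0+\gamma}}(\rho)=0.
\]
A representation of $K$ with no nontrivial character as a quotient is trivial \cite[5.9--5.12]{BZ}. Hence $K$ acts trivially on $J_{N_0,\psi_{\varphi_0}}(\rho)$, as required.

Let $F$ be archimedean, and take $y\in\fl_k=\Hom(L_{1-k},X)$. Write an element of $\fl_{-1}$ as $\gamma+\varphi$, with $\gamma\in\Hom(X,L_0)$ and $\varphi X=0$. Then $p_y(\gamma+\varphi)=\Real\tr(y\varphi^{k-1}\gamma)$. By \eqref{eq:b1}, inside $b$ the variables coming from the Lie algebra of $N_0$ can be replaced by their values at $\varphi=i\varphi_0$. Therefore
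\[
b(p_y^rv,w)=i^{(k-1)r}\,b(x_y^rv,w),\qquad x_y=y\varphi_0^{k-1}|_{L_0}\in\fk.
\]
By Lemma~\ref{lem:nil}, the left-hand side is identically zero for large $r$. By \eqref{eq:inj}, every element of $\fk$ is of the form $x_y$. Apply this to a basis of $\fk$. Since $\fn_X$ is abelian and spanned by $\fk$ and elements of $\fn'$, we get $b(\fn_X^a\rho,\pi_2^\vee)=0$ for large $a$.
\end{proof}

\begin{proposition}\label{prop:boundary}
If $\rho$ is admissible of finite length, there is a discrete set of $s$, independent of $\nu$ and $\pi_1$, outside which no such $\lambda$ exists. In cases \ref{it:a} and \ref{it:b} of Theorem~\ref{thm:main}, no such $\lambda$ exists for any $s$.
\end{proposition}
\begin{proof}
Apply \ref{E1} or \ref{E2} to the two quotients in Lemma~\ref{lem:jac}, and compare with \eqref{eq:b3}. If $F$ is non-archimedean, $\mu(\varpi)q^{s\dim X}$ is a product of roots of two fixed polynomials. If $F$ is archimedean, $[F:\R]\,s\dim X$ lies in a fixed finite union of cosets of $\Z$. Since $X\neq0$, this proves the first assertion.

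Now let $\pi_2$ be supercuspidal. If $U_R\neq1$ then $J_{U_R}(\pi_2^\vee)=0$, so $b=0$. There are only two situations in which $U_R=1$.

In the first, $G$ is $\SO_2$ or $\GSpin_2$ and $\dim X=1$. In case \ref{it:a} we then have $\rho=\rho_2(\tau)$ with $k>1$. As $k$ does not divide $\dim X$, $J_{N_X}(\rho)=0$ and $b=0$.

In the second, $G=\GL_c$ and $X=W_2$. Then all of $G=\GL(X)$ fixes $L$ and acts trivially on $E/L$. By \eqref{eq:frob}, $b$ gives a nonzero $\GL(X)$-map from $J_{N_X}(\rho_c(\tau_1))$ to a twist of $\pi_2$. By \eqref{eq:speh}, this forces $c=kj$ with $\rho_j(\tau_1)$ supercuspidal. So $j=1$ and $c=k$, which is excluded in \ref{it:b}.
\end{proof}

\subsection{The open orbit and the end of the proof}\label{sec:open}
There are finitely many $D$-orbits in $\Omega\setminus\Omega_0$. Let $s$ lie outside the union of the discrete sets that Proposition~\ref{prop:boundary} assigns to them. In cases \ref{it:a} and \ref{it:b}, let $s$ be arbitrary.

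Let $T$ be a $D$-invariant form on $V\times\Pi$ that vanishes on $V(\Omega_0)\times\Pi$. By Lemma~\ref{lem:bruhat} with $A=B=D$, Frobenius reciprocity and Proposition~\ref{prop:boundary}, $T$ vanishes on $V(\Omega)\times\Pi$. By Proposition~\ref{prop:cell}, applied to each $T(\cdot,w)$, we get $T=0$.

Let $L\in\Omega_0$ be the graded point fixed by $G^\iota$, so that $V(\Omega_0)=\ind_{D_L}^D\sigma_L$. We have shown that $T$ is determined by a form $\lambda$ on $\sigma_L\times\Pi$ satisfying \eqref{eq:frob}.

Since $\bar L$ is the graph of an isomorphism $W_1\to W_2$, the operator $f|_L$ is rectangular. For $\GL_c$, so is the operator induced by $f$ on $E/L$. By \eqref{eq:restrict} and the $(k,c)$ property, equivariance under $U_L$ gives
\[
\lambda(v,w)=\ell(v)\lambda_0(w),
\]
where $\ell$ is a fixed nonzero equivariant functional on $\rho$, and $\lambda_0$ is a functional on $\pi_1^\vee\otimes\pi_2^\vee$. (For $\GL_c$, apply uniqueness to $\rho_1$ and then to $\rho_2$.)

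The element $(g,{}^\iota g)$ commutes with $f$, so it acts on $L$ and on $E/L$ through $\GL_c^\triangle$. In the classical case $\det g=1$, and $\SL_c^\triangle$ fixes $\ell$. Thus in all cases $(g,{}^\iota g)$ acts on $\ell$ by $\chi_0(\det g)$.

The orbit is open, so $\theta_L$ is a power of $\delta_{P_L}$. This character and the twist by $s$ are powers of $|\det_L|$ in the classical case, and of $|\det_L/\det_{E/L}|$ for $\GL_c$. They are therefore trivial on $G^\iota$.

It follows that $\lambda_0$ is a $G$-invariant pairing of $\chi_0\pi_1^\vee$ with $(\pi_2^\iota)^\vee$, and that $\lambda_0$ determines $T$. Such pairings embed into $\Hom_G(\chi_0\pi_1^\vee,\pi_2^\iota)$. For archimedean $F$, this is seen by restricting to Harish-Chandra modules and using the Casselman--Wallach theorem \cite{Cas}. This proves the first assertion of Theorem~\ref{thm:main}, and the second follows by Schur's lemma.\qed

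\section{The case $G=\GL_k$}\label{sec:ck}
This section is not needed for Theorem~\ref{thm:main}. It shows that the hypothesis $c\neq k$ in \ref{it:b} cannot be weakened to $ck>1$. Let $F$ be non-archimedean, $G=\GL_c$ with $c=k>1$, and $\rho_j=\rho_k(\tau_j)$ with $\tau_j$ irreducible supercuspidal.

\begin{proposition}\label{prop:ck}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Let $\pi_2$ be supercuspidal. Both assertions of Theorem~\ref{thm:main} hold at $s$, unless $\adet^s\tau_1$ or $\adet^{-s}\tau_2$ is a constituent of $\pi_2$.
\item If $\tau_1=\tau_2=\tau$, then $d(0,\rho,\chi_0\tau^\vee,\tau)\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $j=1,2$ let $L^j=W_j\oplus E_{<0}$. Its stabilizer contains $(G,G)$, and its orbit is closed in $\Omega$. By the proof of Proposition~\ref{prop:boundary}, these are the only orbits in $\Omega\setminus\Omega_0$ that can contribute when $\pi_2$ is supercuspidal. Put
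\[
B_j(s)=J_{U,\psi_U^{-1}}\big(\ind_{D_{L^j}}^D\sigma_{L^j}\big)=\theta_{L^j}^{-1}\otimes J_{U_{L^j},\psi_U^{-1}}(\sigma_{L^j}).
\]

For $L=L^2$, the operator $f$ is rectangular on $E/L$, kills $W_2$, and has Jordan type $((k-1)^k)$ on $E_{<0}$. The case of $L^1$ is dual. So \eqref{eq:speh} gives, as representations of $G\times G$,
\begin{equation}\label{eq:B}
B_2(s)=\adet^{-s}\Theta_2\otimes\adet^{s}\tau_1,\qquad B_1(s)=\adet^{s}\Theta_1\otimes\adet^{-s}\tau_2.
\end{equation}
Here $\Theta_2$ (resp.\ $\Theta_1$) does not depend on $s$. Up to a character, it is the twisted Jacquet module of $\rho_{k-1}(\tau_1)$ (resp.\ $\rho_{k-1}(\tau_2)$) attached to the orbit $((k-1)^k)$. The exponent of $\tau_1$ is the sum
\[
\Big(s-\frac12+\frac{k^2}2\Big)+\frac{k(k-1)}2-\frac{k-1}2-k(k-1)=s.
\]
Its terms come from $\sigma_L$, the normalization of the Jacquet module, \eqref{eq:speh}, and the action on the summand $\Hom(W_2,E_{>0})$ of the tangent space. For $\tau_2$ all signs are reversed.

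If neither $\adet^s\tau_1$ nor $\adet^{-s}\tau_2$ is a constituent of $\pi_2$, then by \eqref{eq:B} these two orbits do not contribute either. The argument of \S~\ref{sec:open} now proves the first part. Note that for any smooth $\pi_1$, it shows that a nonzero $T$ gives a nonzero pairing $\lambda_0$.

Now let $\tau_1=\tau_2=\tau$. By Proposition~\ref{prop:cell} and the exactness of the Jacquet functor, $V$ and $V(\Omega)$ have the same twisted Jacquet module. This module therefore maps onto $B_1(s)\oplus B_2(s)$. By \eqref{eq:B} at $s=0$, it is enough to show that $\chi_0\tau^\vee$ is a quotient of both $\Theta_1$ and $\Theta_2$.

The orbit $((k-1)^k)$ lies in the closure of $(k^{k-1})$, so $\Theta_j\neq0$ by \ref{W2}. Also $\Theta_j$ has a central character. Take $s$ real and large. The two inducing segments are then unlinked, so $V(s,\rho)\cong V(1-s,\rho)$ by \cite[Theorems~1.9 and~4.2]{Zel}.

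Write $B_j(s)=\pi_1\otimes\pi_2$ as in \eqref{eq:B}. The surjection onto $B_j(s)$ gives a nonzero invariant form on $V(1-s,\rho)\times\Pi$. The representation $\pi_2=\adet^{\pm s}\tau$ is not isomorphic to $\adet^{1-s}\tau$ or to $\adet^{s-1}\tau$, as the absolute values of the central characters show. By the note above, applied at $1-s$, there is a nonzero map $\pi_1^\vee\to\chi_0^{-1}\pi_2$.

An irreducible supercuspidal representation is projective among representations with the same central character. So $\chi_0^{-1}\pi_2$ embeds into $\pi_1^\vee$, which means that $\chi_0\pi_2^\vee$ is a quotient of $\pi_1$. Removing the twist by $s$, we find that $\chi_0\tau^\vee$ is a quotient of $\Theta_j$.
\end{proof}

\begin{remark}
In the second part, $\dim\Hom_G(\chi_0\pi_1^\vee,\pi_2)=1$ and all the hypotheses of \cite[Theorem~2.1(b)]{GK} hold. The discrepancy arises at the end of the proofs of \cite[Propositions~2.25 and~2.26]{GK}, where $\SL_c$ is said to act trivially on $\Theta_j$. For $k=2$, however, $\Theta_j$ is visibly a twist of $\tau$. The same case, with $c=k$ and mutually contragredient representations, is also exceptional for the related Ginzburg--Kaplan integrals; see \cite{Zgr}.
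\end{remark}

\end{document}
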